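\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\D}{{\cal D}}
\newcommand{\G}{{\cal G}}
\newcommand{\GE}{\textsc{ge}}
\newcommand{\Paths}{{\rm Paths}}
\newcommand{\Alw}{\mathsf{G}}
\newcommand{\Ev}{\mathsf{F}}

\title{Good-Enough Synthesis of Small Controllers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
A system \emph{good-enough realizes} (\GE-realizes) a specification if it satisfies it on every input sequence for which some output sequence does. Almagor and Kupferman showed that LTL \GE-synthesis takes doubly-exponential time. For a deterministic parity specification with $n$ states and $d$ priorities, the decision problem is now known to be NP-complete and fixed-parameter tractable. A realizing transducer, however, may need exponentially many states already for $d=2$.

We prove that every \GE-realizable specification has a deterministic controller that is a circuit of polynomial size, and a randomized controller with at most $n^2$ states. Both can be constructed in time $2^{O(d)}$ times a fixed polynomial. This implies the bound for LTL, and solves GR(1) \GE-synthesis in time polynomial in the state space. The same running time suffices for constructing circuits for specifications with guarantees and for multi-valued specifications, whose decision problems we prove to be PSPACE-complete. The underlying structure theorem extends to alternating automata, where it proves the conjecture of Casares, L\"oding, and Walukiewicz that canonical layered automata are minimal among all history-deterministic alternating parity automata.
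\end{abstract}

\section{Introduction}

A synthesis algorithm receives a specification over input and output signals and builds a system that meets it against every environment. Some input sequences may leave the system no chance. Almagor and Kupferman \cite{AK20} call an input sequence \emph{hopeful} if some output sequence completes it to a correct computation, and require correctness only on hopeful sequences. The resulting problem is \emph{good-enough synthesis}; the same requirement underlies the dominant strategies of \cite{DF14}. The main theorem of \cite{AK20} is that LTL \GE-synthesis is 2EXPTIME-complete.

That bound is tight, but it does not separate the cost of determinizing the specification from the cost of handling hope. The difference matters for specifications with small deterministic automata, such as those of the GR(1) fragment \cite{PPS06}, whose \GE-synthesis is left as a challenge in \cite{AK20}. Suppose then that the specification is a deterministic parity automaton with $n$ states and $d$ priorities. Erasing its outputs gives a nondeterministic automaton for the hopeful sequences, and the specification is \GE-realizable iff this automaton is \emph{history-deterministic} \cite{BL23b}. Deciding the latter is NP-hard \cite{Pra24}. It is fixed-parameter tractable in $d$ by the 2-token theorem of Lehtinen and Prakash \cite{LP25}, and Lehtinen, Prakash, and Skrzypczak recently placed it in NP \cite{LPS26}.

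These bounds concern the decision problem. The general method for constructing the system determinizes the automaton for the hopeful sequences \cite{HP06}, and is exponential in $n$ even for fixed $d$. More economical constructions are available for co-B\"uchi and B\"uchi automata \cite{KS15,AJP24}. An example, adapted from \cite{KS15,HPT25}, shows what one can hope for in general. In each step, the environment permutes $n$ channels and interrupts some of them. The system occupies one channel, picks a new one when interrupted, and should be interrupted only finitely often. It is good enough to pick the channel that has been undisturbed for the longest time. Specifications of this kind require transducers with $2^{\Omega(n)}$ states \cite{KS15}. Yet the order of the channels fits in a small circuit, and a system that picks channels at random need not store it at all.

We show that both savings are always possible (Theorem~\ref{main}). Every \GE-realizable specification has a circuit of polynomial size, and a randomized transducer with at most $n^2$ states that succeeds with probability~$1$ against adaptive environments. Neither size is exponential in $d$, and both controllers are constructed in time $2^{O(d)}$ times a fixed polynomial. By \cite{Pra24}, the running time cannot be made polynomial unless ${\rm P}={\rm NP}$. The upper bound of \cite{AK20} is a special case, and for GR(1) we gain an exponential over it.

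We then turn to two further problems of \cite{AK20}: \GE-synthesis with a guarantee that must hold in all environments, and multi-valued \GE-synthesis. For temporal logic, they have the same complexity as the Boolean problem. For automata, we construct circuits within the same time bound as before, and prove that both decision problems are PSPACE-complete (Theorem~\ref{pspace}). In particular, the NP bound of \cite{LPS26} does not extend from two satisfaction values to three, unless ${\rm NP}={\rm PSPACE}$.

Our controllers track hope with a \emph{layered automaton}. This model, and the resolution of its choices by age or at random, are due to Casares, L\"oding, and Walukiewicz \cite{CLW26}, who build on \cite{KS15,ARK22}. Our main technical step is to find a layered automaton \emph{inside} every history-deterministic parity automaton. In Appendix~\ref{alt} we do so also for alternating automata, which proves the minimality conjecture of \cite{CLW26}. The proof borrows the use of maximal safe languages from \cite{ARK22}, and the use of bottom components of resolvers from \cite{CCFL24}.

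\section{Preliminaries}

Let $I$ and $O$ be finite sets of input and output signals, let $\Sigma=2^I$, and let $[d]=\{1,\ldots,d\}$. A \emph{strategy} $f:\Sigma^+\to2^O$ maps an input sequence $x$ to an output sequence $f(x)$. We write $x\otimes y$ for the letterwise union of $x$ and $y$. Given a specification $L\subseteq(2^{I\cup O})^\omega$, the sequence $x$ is \emph{hopeful} if $x\otimes y\in L$ for some $y$, and \emph{hopeless} otherwise. The strategy \emph{realizes} $L$ if $x\otimes f(x)\in L$ for all $x$, and \emph{\GE-realizes} $L$ if this holds for all hopeful $x$.

A \emph{circuit} implements a strategy by computing, from its latches and the current input, the output and the next values of the latches. A \emph{randomized transducer} is a finite-state machine that reads an input letter, emits an output letter, and draws its next state at random. It \emph{\GE-realizes $L$ almost surely} if, against every environment, with probability~$1$ the input is hopeless or the computation is in $L$. The environment may observe all past outputs and random choices.

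A \emph{parity automaton} $\A=\langle\Sigma,Q,q_0,\Delta\rangle$ has edges $\Delta\subseteq Q\times\Sigma\times[d]\times Q$, at least one for each state and letter. Its size is $|\A|=|\Delta|+d$. An infinite path is \emph{accepting} if the least priority that it sees infinitely often is even. Let $L(q)$ be the set of labels of accepting paths from $q$, and let $L(\A)=L(q_0)$. A deterministic parity automaton is a DPW. We call an algorithm \emph{efficient} if its running time is $2^{O(d)}$ times a fixed polynomial in the size of its input.

A \emph{resolver} from $q$ builds a path from $q$ while reading a word letter by letter, so that the path is accepting whenever the word is in $L(q)$. If there is a resolver, there is a finite-state one \cite{BL69}. The automaton is \emph{history-deterministic} (HD) if $q_0$ has a resolver. The \emph{projection} of a DPW $\D$ over $2^{I\cup O}$ is obtained by erasing the outputs from its edges. It accepts the hopeful sequences. A strategy that \GE-realizes $\D$ induces a resolver for the projection. Conversely, fixing for each edge an output that gives rise to it turns a resolver into such a strategy.

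A \emph{priority game} is a finite turn-based game between the system and the environment in which each round produces up to three priorities in $[d]$. A given table determines the winner of an infinite play from the least priority that recurs in each coordinate. A player who cannot move loses.

\begin{lemma}\label{games}
Priority games can be decided in PSPACE. The winner and a finite-state winning strategy can be computed efficiently.
\end{lemma}
\begin{proof}
The winning condition is an Emerson--Lei condition of polynomial size, and such games are in PSPACE \cite{HD05}. Next, consider its Zielonka tree \cite{Zie98}, where the children of a set of triples are its maximal subsets with the other winner. Enlarging a set to $\{c:c\geq m\}$, where $m$ is its coordinatewise minimum, preserves the winner. So all nodes have this form, and branches correspond to strictly increasing chains in $[d]^3$. The tree thus has height at most $3d$ and $2^{O(d)}$ leaves. It yields a DPW for the condition with one state per leaf and $O(d)$ priorities \cite{CCFL24}. The product with the game is a parity game, and parity games with $N$ positions and $O(d)$ priorities are solvable in time $(2^dN)^{O(1)}$ \cite{CJKLS17}.\qed
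\end{proof}

In the \emph{2-token game} on $\A$, three tokens start at $q_0$. In each round the environment picks a letter, the system moves one token on this letter, and the environment moves the other two. The system wins if its path is accepting or both other paths are rejecting. By \cite{LP25}, the system wins iff $\A$ is HD. Hence \GE-realizability can be decided efficiently.

\emph{Graphs} are finite and have edges labelled by letters. A strongly connected graph has at least one edge. For a vertex $v$ of $G$, let $\Gamma_G(v)$ be the set of letters enabled at $v$, and $F_G(v)$ the set of labels of finite paths from $v$. Let $\Paths(G)=\bigcup_vF_G(v)$ and $a^{-1}F=\{w:aw\in F\}$. By K\"onig's lemma, an infinite word whose prefixes are all in $\Paths(G)$ labels a path of $G$. A strongly connected graph has a \emph{rich} path, namely one that contains every finite path infinitely often. We use the following standard synchronization argument.

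\begin{lemma}\label{max}
Let $G$ be strongly connected, let $K$ be deterministic, and assume $\Paths(G)\subseteq\Paths(K)$. If $F_K(v)$ is maximal under inclusion among the sets $F_K(\cdot)$, and $F_K(v)\subseteq F_G(g)$, then $F_K(v)=F_G(g)$.
\end{lemma}
\begin{proof}
For the label $u$ of a cycle at $g$, the set $Ku$ of endpoints of $u$-paths in $K$ is nonempty. Choose $u$ that minimizes $|Ku|$, and $v'\in Ku$. Each $w\in F_G(g)$ extends to the label $ww'$ of a cycle at $g$. As $|Kuww'|\geq|Ku|$ and $K$ is deterministic, every vertex of $Ku$ can read $ww'$. Thus $F_K(v)\subseteq F_G(g)\subseteq F_K(v')$, and maximality gives equality.\qed
\end{proof}

\section{Boolean Good-Enough Synthesis}\label{boolean}

\begin{theorem}\label{main}
Given a DPW $\D$ over $2^{I\cup O}$ with $n$ states and $d$ priorities, we can decide in time $2^{O(d)}|\D|^{O(1)}$ whether it is \GE-realizable, and if so, construct within the same time
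\begin{enumerate}
\item a circuit of size $|\D|^{O(1)}$, with $O(dn\log n)$ latches, that \GE-realizes $\D$, and
\item a randomized transducer with at most $n^2$ states that \GE-realizes $\D$ almost surely.
\end{enumerate}
\end{theorem}

We first describe the structure on which the controllers rely, and then prove the theorem.

\subsection{Towers and Their Monitors}

Fix a parity automaton $\A=\langle\Sigma,Q,q_0,\Delta\rangle$. We view a set $X\subseteq\Delta$ as a graph, and call the endpoints of its edges the \emph{states of $X$}. Let $\sim_X$ be the least equivalence on $Q$ such that, for each letter $a$, the $a$-successors in $X$ of equivalent states are equivalent. Its classes are the vertices of a deterministic quotient graph $T_X$. States outside $X$ form singleton classes, and if $X\subseteq X'$ then $\sim_X$ refines $\sim_{X'}$. We call $X$ \emph{uniform} if equivalent states enable the same letters in $X$.

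A \emph{tower} is a chain $C_1\supseteq\cdots\supseteq C_{d+1}=\emptyset$ of uniform sets, such that the set $P$ of states of $C_1$ contains $q_0$, and $C_1$ enables all letters at all states of $P$. We write $T_k$ for $T_{C_k}$, and $[q]_k$ for the class of $q$ in $T_k$.

Let $x=x_0x_1\cdots$, and let $r_0r_1\cdots$ be its path in $T_1$ from $[q_0]_1$. A \emph{$k$-thread} of $x$ is an infinite path $t_it_{i+1}\cdots$ of $T_k$, for some $i\geq0$, that is labelled $x_ix_{i+1}\cdots$ and has $t_i\subseteq r_i$. It is \emph{final} if there is no $(k+1)$-thread $s_js_{j+1}\cdots$ with $j\geq i$ and $s_j\subseteq t_j$. The tower is \emph{exact} if, whenever $x$ has a final $k$-thread, $x\in L(\A)$ iff $k$ is even. We prove the following in Section~\ref{construct}.

\begin{theorem}\label{tower}
Every HD parity automaton has an exact tower, and one can be computed efficiently.
\end{theorem}

The \emph{monitor} of a tower has state space $P$ and starts at $q_0$. When it reads $a$ at $p$, the \emph{level} of the step is the largest $k$ with $a\in\Gamma_{C_k}(p)$. The monitor may then move to any state $p'$ in the $a$-successor $t$ of $[p]_k$ in $T_k$. Whatever the choice, $[p']_j$ is the $a$-successor of $[p]_j$ for all $j\leq k$.

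For each $T_j$ we keep an \emph{age list} of all its vertices, initially in any order. On reading $a$, we replace each entry by its $a$-successor, drop the entries that have none, drop all but the first copy of each repeated entry, and append the missing vertices. The above choice of $p'$ is \emph{oldest} if $[p']_{k+1}$ is the first class contained in $t$ in the updated list of $T_{k+1}$. An oldest choice always exists.

\begin{lemma}\label{monitor}
Consider a run of the monitor on $x$ whose least recurring level is $k$. If infinitely many steps of level $k$ make an oldest choice, then $x$ has a final $k$-thread.
\end{lemma}
\begin{proof}
Let $p_0p_1\cdots$ be the run. From some point on, the classes $[p_j]_k$ form a $k$-thread. Suppose it is not final, so some $(k+1)$-thread has $s_j\subseteq[p_j]_k$ for all large $j$. The position of $s_j$ in the age list never increases, and so is eventually a constant $m$. From then on none of the first $m$ entries is dropped, and so each of them can read the rest of $x$ in $T_{k+1}$. A later oldest choice at level $k$ selects one of these entries, since $s_j$ is a candidate. By the uniformity of $C_{k+1}$, all subsequent steps have level at least $k+1$, a contradiction.\qed
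\end{proof}

\subsection{The Controllers}

\begin{proof}[of Theorem~\ref{main}]
Let $\A$ be the projection of $\D$. We decide whether $\A$ is HD by the 2-token game, and if it is, compute an exact tower.

Consider the following priority game on $Q\times P$, starting at $(q_0,q_0)$. At $(q,p)$, the environment picks a letter $a$, and the system picks an $a$-edge of $\A$ from $q$. The monitor then reads $a$ at $p$. Its next state is chosen by the system if the level is even, and by the environment if it is odd. The system wins if its path in $\A$ is accepting or the least recurring level is odd.

The system wins by following a resolver and making oldest choices. Indeed, if the least recurring level is even, then by Lemma~\ref{monitor} and exactness the word is in $L(\A)$, and the path of the resolver is accepting. The winning condition is a disjunction of parity conditions, hence a Rabin condition, and so the system has a positional winning strategy $\sigma$ \cite{Zie98}. We find one efficiently by going over the positions of the system and fixing at each a choice that keeps the game winning, as tested by Lemma~\ref{games}.

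Both controllers store $(q,p)$, follow $\sigma$, and emit the output associated with the edge that $\sigma$ selects. They also make the choices at odd levels, and here they differ.

The circuit stores the age lists and makes oldest choices. A hopeful input has no final $k$-thread with $k$ odd. So, by Lemma~\ref{monitor}, its least recurring level is even, and as $\sigma$ is winning, the computation is accepted. The memory has $O(dn\log n)$ bits. Given the tower and the table of $\sigma$, one step is computable in polynomial time, and hence by a circuit that can be built in polynomial time.

The randomized transducer stores only $(q,p)$, and chooses uniformly among the permitted states. Conditioned on the past and the current letter, such a choice is oldest with probability at least $1/n$. By L\'evy's conditional Borel--Cantelli lemma, almost surely every odd level that occurs infinitely often has infinitely many oldest choices. On this event, the argument for the circuit applies.\qed
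\end{proof}

An LTL formula $\psi$ has a DPW with $2^{2^{O(|\psi|)}}$ states and $2^{O(|\psi|)}$ priorities, so Theorem~\ref{main} implies the upper bound of \cite{AK20}. A GR(1) formula has the form
\[
\Big(\theta_e\wedge\Alw\rho_e\wedge\bigwedge_i\Alw\Ev\alpha_i\Big)\rightarrow
\Big(\theta_s\wedge\Alw\rho_s\wedge\bigwedge_j\Alw\Ev\beta_j\Big),
\]
where $\rho_e$ and $\rho_s$ relate two consecutive letters, and $\theta_e,\theta_s,\alpha_i,\beta_j$ are propositional.

\begin{corollary}
For a GR(1) formula $\psi$, both controllers can be synthesized in time polynomial in $|\psi|$ and in the size $2^{|I\cup O|}$ of the state space.
\end{corollary}
\begin{proof}
A DPW for $\psi$ stores the last letter and, for each side of the implication, a flag for a violation of $\theta$ or $\rho$ and a counter that cycles through the recurrence conditions. An edge has priority $2$ if the left flag is up, or if the right flag is down and the right counter completes a cycle. Otherwise, it has priority $3$ if the left counter completes a cycle, and $4$ if not. Apply Theorem~\ref{main} with $d=4$.\qed
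\end{proof}

\section{Constructing an Exact Tower}\label{construct}

Throughout this section, $\A$ is HD. For $Z\subseteq X\subseteq\Delta$, let $\G(X,Z)$ be the following priority game. At position $(q,p)$, the environment picks $a\in\Gamma_X(q)$ and an $a$-edge of $\A$ from $p$, and the system picks an $a$-edge of $Z$ from $q$. The system wins an infinite play if its path is accepting or that of the environment is rejecting.

\subsection{The First Level}

\begin{lemma}\label{first}
We can efficiently compute $C_1\subseteq\Delta$ whose set $P$ of states contains $q_0$, such that every state of $P$ has a resolver that stays in $C_1$, and $L(q')=a^{-1}L(q)$ for every $a$-edge of $C_1$ from $q$ to $q'$.
\end{lemma}
\begin{proof}
Call an $a$-edge from $q$ to $q'$ \emph{dominant} if the system wins $\G(\Delta,\Delta)$ from $(q',p)$ for every $a$-successor $p$ of $q$. Let $C_1$ consist of the edges on dominant paths from $q_0$.

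Suppose $q$ has a resolver, which moves on $a$ to $r$. Its continuation accepts all of $a^{-1}L(q)$, a language that contains $L(p)$ for every $a$-successor $p$. So the continuation is a resolver from $r$, and the edge to $r$ is dominant. By induction, resolvers use only dominant edges. Now consider any dominant $a$-edge from $q$ to $q'$. Playing a winning strategy from $(q',r)$ against the continuation accepts all of $a^{-1}L(q)$ from $q'$. Thus $L(q')=a^{-1}L(q)$, and $q'$ has a resolver. The lemma follows by induction from $q_0$.\qed
\end{proof}

All letters are enabled at the states of $C_1$, so $C_1$ is uniform. An infinite path from $q$ is \emph{hopeful} if its label is in $L(q)$, and \emph{hopeless} otherwise. Accepting paths are hopeful. Within $C_1$, a path is hopeful iff its suffixes are. Also, $\sim_{C_1}$-equivalent states have the same language, so the notion applies to paths of $T_C$ for every $C\subseteq C_1$.

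Let $X\subseteq C_1$. A \emph{strategy graph} for $X$ is a deterministic graph $E$ with priorities, together with a map $\pi$ from its vertices to $P$, such that
\begin{itemize}
\item $\pi$ sends edges to edges of $X$, preserving letters and priorities,
\item $\Gamma_E(e)=\Gamma_X(\pi e)$ for every vertex $e$, and
\item every infinite path of $E$ whose image is hopeful is accepting.
\end{itemize}
For $Z\subseteq X$, let $W(X,Z)$ be the set of states $\pi e$, over all strategy graphs for $X$ whose edges are sent into $Z$. A state $q\in P$ is in $W(X,Z)$ iff the system wins $\G(X,Z)$ from $(q,q)$. Indeed, following a strategy graph is winning. Conversely, the reachable part of the product of a finite-state winning strategy with a finite-state resolver from $q$, which moves the token of the environment, is a strategy graph. Hence $W(X,Z)$ can be computed efficiently.

We call $X$ \emph{resolvable} if $W(X,X)=P$. States that enable no letter are trivially in $W(X,X)$. A \emph{move} of $X$ is the set of all its edges with a given source and letter. We use the following facts, which follow directly from the definitions.
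\begin{description}
\item[(F1)] Deleting moves preserves resolvability. Unions of sets with disjoint states preserve resolvability and uniformity.
\item[(F2)] The set of edges of $Z$ with both endpoints in $W(X,Z)$ is resolvable, and enables at each state of $W(X,Z)$ the same letters as $X$. (The strategy graphs that define $W(X,Z)$ use only these edges.)
\item[(F3)] Suppose each state $q$ of $X$ is assigned a set $\Lambda(q)$ of words, whose one-letter words are $\Gamma_X(q)$, and $\Lambda(q')=a^{-1}\Lambda(q)$ for every $a$-edge of $X$ from $q$ to $q'$. Then $X$ is uniform.
\end{description}

\subsection{Adding a Level}

Let $C\subseteq C_1$ be uniform and resolvable, with all priorities at least $k$, and let $T=T_C$. By uniformity, every path of $T$ can be traced in some strategy graph for $C$.

In the next two proofs \emph{we use the edges of $T$ as letters}: an $a$-edge that leaves $q$ is relabelled by the $a$-edge of $T$ that leaves the class of $q$. The label of a path is then its image in $T$, and determines whether it is hopeful. For $X\subseteq C$, the relabelling affects neither resolvability nor uniformity, since $\sim_X$ refines $\sim_C$.

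\begin{lemma}\label{odd}
If $k$ is odd, we can efficiently compute a uniform resolvable $C'\subseteq C$, with priorities at least $k+1$, such that every hopeful path of $T$ has a suffix that is the image of a path of $C'$.
\end{lemma}
\begin{proof}
A \emph{block} is a maximal strongly connected subset of $C$ whose least priority is even. Distinct blocks have disjoint states, since otherwise their union would qualify. They are found by computing, for each even $c$, the strongly connected components of the edges of priority at least $c$.

For a block $Y$, let $Y^*$ consist of those edges of $Y$ whose target simulates, in the graph $Y$ and ignoring priorities, all targets of the same move. Let $Z_Y$ consist of the edges of $Y^*$ with both endpoints in $W(Y,Y^*)$, and let $C'=\bigcup_YZ_Y$. By (F2), $Z_Y$ is resolvable, and by (F3) with $\Lambda=F_Y$, it is uniform. By (F1), so is $C'$. Its priorities are at least $k+1$.

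Consider a hopeful path of $T$. Its trace in a strategy graph for $C$ is accepting, so a suffix of it labels a path in some block $Y_0$. By K\"onig's lemma, it suffices to show that $\Paths(Y_0)\subseteq\Paths(C')$.

Choose a block $Y_1$ for which $\Paths(Y_1)$ contains $\Paths(Y_0)$ and is maximal. A rich path of $Y_1$ is accepting, and hence hopeful. Trace its label in a strategy graph for $C$, and let $K$ be the graph of the edges used infinitely often. Then $K$ is deterministic and strongly connected, and its least priority is even. So $\pi(K)$ lies in a block $Y$, and
\[\Paths(Y_1)\subseteq\Paths(K)\subseteq\Paths(Y).\]
By maximality, the three sets are equal.

Every vertex $e$ of $K$ has $F_K(e)\subseteq F_Y(\pi e)$. By Lemma~\ref{max}, equality holds for some $e$. It passes along an $a$-edge of $K$ from $e$ to $e'$, since
\[F_Y(\pi e')\subseteq a^{-1}F_Y(\pi e)=a^{-1}F_K(e)=F_K(e').\]
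So equality holds throughout $K$, and in particular $K$ is a strategy graph for $Y$. As $K$ is deterministic, $\{(p,\pi e):F_Y(p)\subseteq F_K(e)\}$ is a simulation in $Y$. For the above edge, every $a$-successor $p$ of $\pi e$ in $Y$ has $F_Y(p)\subseteq a^{-1}F_Y(\pi e)=F_K(e')$, so $\pi e'$ simulates $p$. Hence $\pi(K)\subseteq Y^*$, and therefore $\pi(K)\subseteq Z_Y$. This gives $\Paths(Y_0)\subseteq\Paths(K)\subseteq\Paths(C')$.\qed
\end{proof}

The even case is not symmetric, as a rejecting path may be hopeful. We handle it by decomposing $C$ into parts all of whose edges are needed by a resolver.

\begin{lemma}\label{even}
If $k$ is even, we can efficiently compute a uniform resolvable $C'\subseteq C$, with priorities at least $k+1$, such that every hopeless path of $T$ has a suffix that is the image of a path of $C'$.
\end{lemma}
\begin{proof}
\emph{The construction.} Start with $X=C$, and repeat the following until $X$ is empty.
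\begin{enumerate}
\item[(a)] If an edge of $X$ enters a state that enables no letter in $X$, delete its move.
\item[(b)] Otherwise, by greedy deletion of edges, find an inclusion-minimal $Z\subseteq X$ such that $W(X,Z)$ contains a state of $X$. Let $S$ be the set of states of $Z$. Delete from $X$ all moves that have an edge with an endpoint in $S$. If the least priority of $Z$ is odd, record $Z$ as a \emph{core}. If it is even, add to $X$ those moves of $Z$ that have no edge of this priority.
\end{enumerate}
Assume that $X$ is resolvable before step (b), so $Z$ exists. Take a strategy graph that witnesses the choice of $Z$, and a bottom strongly connected component $E_Z$ that is reachable from a vertex over a state of $X$. It has edges, since (a) does not apply. It is itself a strategy graph for $X$, so minimality gives $\pi(E_Z)=Z$. Thus $Z$ is resolvable, and $\Gamma_Z=\Gamma_X$ on $S$. By (F1), both steps keep $X$ resolvable. Each step shrinks $X$, and distinct cores have disjoint states. Let $C'$ be the union of those cores that are uniform. It is uniform and resolvable, and its priorities are at least $k+1$.

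\smallskip\noindent\emph{An invariant.} An \emph{odd loop} is a strongly connected subgraph $N$ of a strategy graph for a subset of $C$, such that the least priority of $N$ is odd. A path that uses every edge of $N$ infinitely often is rejecting, and hence hopeless. We say that $N$ is \emph{playable} in $X$ if there is a nonempty relation $R$ between states and vertices of $N$ with the following property: if $(q,v)\in R$ and $N$ has an $a$-edge from $v$ to $v'$, then $a\in\Gamma_X(q)$, and $(q',v')\in R$ for \emph{every} $a$-successor $q'$ of $q$ in $X$. We then say that $R$ \emph{uses} the move of $q$ on $a$. By strong connectivity, every vertex of $N$ occurs in $R$.

We claim that at all times, every odd loop $N$ is playable in $X$ or in a recorded core. Initially, $R=\{(q,v):q\sim_C\pi v\}$ works, by uniformity. Step (a) deletes no used move, since all states in $R$ enable some letter. Step (b) deletes no used move if no state of $S$ occurs in $R$. Otherwise, the pairs of $R$ whose state is in $S$ show that $N$ is playable in $Z$, because $\Gamma_Z=\Gamma_X$ on $S$. If $Z$ becomes a core, we are done.

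If it does not, connect these pairs by the equally labelled pairs of edges of $Z$ and $N$, and let $R'$ be a bottom strongly connected component. Then $R'$ also shows that $N$ is playable in $Z$. Every edge of $N$, and every edge of a move of $Z$ used by $R'$, occurs in this component. A path that uses all edges of the component infinitely often is therefore hopeless, and so its image in $Z$ is rejecting. Hence no move used by $R'$ has an edge with the least priority of $Z$, which is even. These moves are all added to $X$, and the claim follows.

At the end, every odd loop $N$ is thus playable in some core $Z$, by some $R$. Induction on the length of words gives, for all vertices $e$ of $E_Z$,
\begin{equation}\label{incl}
(\pi e,v)\in R\quad\Longrightarrow\quad F_N(v)\subseteq F_{E_Z}(e).
\end{equation}
In particular, $\Paths(N)\subseteq\Paths(E_Z)$.

\smallskip\noindent\emph{Uniform cores suffice.} Consider a hopeless path of $T$. Its trace in a strategy graph for $C$ is rejecting, so a suffix of it labels a path in an odd loop $N_0$. Choose a core $Z_1$ for which $\Paths(E_{Z_1})$ contains $\Paths(N_0)$ and is maximal. The graph $N=E_{Z_1}$ is itself an odd loop, and so is playable in a core $Z$, by some $R$. Let $E=E_Z$. By maximality, $\Paths(N)=\Paths(E)$.

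Call $e$ and $v$ \emph{matched} if $(\pi e,v)\in R$ and $F_E(e)=F_N(v)$. Choosing $v$ with maximal $F_N(v)$, we get a matched pair from (\ref{incl}) and Lemma~\ref{max}. Both graphs are deterministic, so the successors of a matched pair on a common letter are matched. As $E$ is strongly connected, each of its vertices is matched with some $v$. Now, if $\pi e=\pi e'$ and $e$ is matched with $v$, then (\ref{incl}) gives $F_E(e)=F_N(v)\subseteq F_E(e')$. By symmetry, $F_E(e)=F_E(e')$.

Thus $\Lambda(\pi e)=F_E(e)$ is well defined. Since $\pi(E)=Z$, it satisfies (F3), so $Z$ is uniform and $Z\subseteq C'$. Finally, $\Paths(N_0)\subseteq\Paths(E)\subseteq\Paths(Z)$, and K\"onig's lemma applies.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{tower}]
Start with the uniform resolvable set $C_1$ of Lemma~\ref{first}, and obtain $C_{k+1}$ from $C_k$ by Lemma~\ref{odd} or Lemma~\ref{even}. The priorities in $C_k$ are at least $k$, so $C_{d+1}=\emptyset$. A thread of $x$ is hopeful iff $x\in L(\A)$. If a $k$-thread is hopeful and $k$ is odd, or it is hopeless and $k$ is even, then it has a suffix that is the image of a path of $C_{k+1}$. The image of this path in $T_{k+1}$ shows that the thread is not final. Hence the tower is exact.\qed
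\end{proof}

\section{Guarantees and Multi-Valued Specifications}

In \emph{\GE-synthesis with a guarantee}, we are given DPWs $\D_s$ and $\D_w$, and seek a strategy that realizes $\D_s$ and \GE-realizes $\D_w$.

In \emph{multi-valued \GE-synthesis}, we are given a DPW $\D$ and a rational value in $[0,1]$ for each priority. The value of a computation is that of the least priority that recurs in its run. We seek a strategy $f$ such that, for every $x$, the value of $x\otimes f(x)$ is the maximum over $y$ of the values of $x\otimes y$. The computations of value at least $v$ are recognized by a DPW $\D_{\geq v}$: replace each priority $c$ by $2c$ if its value is at least $v$, and by $2c-1$ otherwise.

\begin{theorem}\label{pspace}
\GE-realizability with a guarantee and multi-valued \GE-realizability are PSPACE-complete, the latter already for the values $\{0,\frac12,1\}$. In both cases, a realizing circuit can be constructed efficiently whenever a realizing strategy exists.
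\end{theorem}
\begin{proof}
For the upper bounds, we use the technique of merging strategies from \cite{BK18,BL23a}.

In the case of a guarantee, consider the game in which the environment generates $x$ and an output sequence $y_1$, and the system responds, letter by letter, with $y$. The system wins if $\D_s$ accepts $x\otimes y$, and $\D_w$ accepts $x\otimes y$ or rejects $x\otimes y_1$. This is a priority game on a product of three automata. A solution exists iff $\D_w$ is \GE-realizable and the system wins the game. Indeed, a solution wins by ignoring $y_1$. Conversely, we get a solution by feeding a winning strategy with the output $y_1$ of a strategy that \GE-realizes $\D_w$.

In the multi-valued case, the environment generates $x$, $y_1$, and $y_2$, and the system wins if the value of $x\otimes y$ is at least those of $x\otimes y_1$ and $x\otimes y_2$. A solution wins this game and \GE-realizes every $\D_{\geq v}$. Conversely, a winning strategy merges two strategies into one that does as well as both on every input. If every $\D_{\geq v}$ is \GE-realizable, merging the strategies for the at most $d$ values one after another gives a solution.

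Boolean \GE-realizability is decided by the 2-token game, so Lemma~\ref{games} puts both problems in PSPACE. The circuits consist of at most $d$ circuits from Theorem~\ref{main} and at most $d$ copies of a strategy from Lemma~\ref{games}.

For the lower bounds, we combine a variant of the QBF game of \cite{HD05} with the escape to a deterministic component used in \cite{Pra24}. Let $\Phi={\sf Q}_1z_1\cdots{\sf Q}_mz_m.\varphi$, with $m\geq2$ and $\varphi$ in DNF. After adding the terms $z_1\wedge\neg z_1$ and $z_2\wedge\neg z_2$, every literal is missing from some term. Input letters encode literals and output letters encode terms, using logarithmically many signals. We say that $x$ \emph{obeys} $y$ if $x_{j+1}$ is a literal of the term $y_j$, for all $j$. All our automata store the last term as long as the input obeys the output, and otherwise move to a sink.

Let $z_i$ be the variable of least index that recurs in $x$. The \emph{type} of $x$ is $-$ if only $\neg z_i$ recurs, $+$ if only $z_i$ recurs, and $\pm$ if both do. We assign values to the types $(-,\pm,+)$ as follows.
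\begin{center}
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{l|cc|cc}
&\multicolumn{2}{c|}{$z_i$ existential}&\multicolumn{2}{c}{$z_i$ universal}\\
&obeying&sink&obeying&sink\\\hline
$\D$&$(0,0,\frac12)$&$(0,\frac12,\frac12)$&$(0,\frac12,\frac12)$&$(\frac12,\frac12,1)$\\
$\D_w$&$(0,0,1)$&$(0,1,1)$&$(0,1,1)$&$(1,1,1)$\\
$\D_s$&$(1,1,1)$&$(1,1,1)$&$(1,1,0)$&$(1,1,1)$
\end{tabular}
\end{center}
In each triple, the middle value equals one of the other two. We implement it by giving the edges that read $\neg z_i$ and $z_i$ the values of $-$ and $+$, and the priorities $2i-1$ and $2i$, where the smaller priority goes to a literal whose value is that of $\pm$. In the sink, we add $2m$ to the priorities. For $\D_w$ and $\D_s$ we then take the DPW for threshold~$1$. All three automata have polynomial size.

For every $x$, some output sequence leads to the sink, and the value in the sink is never smaller than the obeying one. So the best possible value for $x$ is its value in the sink. Call $x$ \emph{good} if $z_i$ is existential and the type is not $\pm$, or $z_i$ is universal and the type is $\pm$. By the table, in both problems $f$ is a solution iff every $x$ that obeys $f(x)$ is good. We show that such an $f$ exists iff $\Phi$ is true.

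Suppose $\Phi$ is true, and fix Skolem functions for its existential variables. The system keeps an assignment to the universal variables. When it reads a literal of a universal variable, it sets the variable so that the literal is false. In every step, it then completes the assignment by the Skolem functions and outputs a true term. An obeying input continues with a true literal. If $z_i$ is universal, its successive occurrences therefore have opposite signs. If $z_i$ is existential, the variables before it are eventually constant, and so is its own value, so only one sign recurs. In both cases $x$ is good.

Suppose $\Phi$ is false, and fix functions that falsify $\varphi$ by choosing each universal variable from the preceding existential ones. Against a given $f$, the environment keeps an assignment to the existential variables, and completes it by these functions. It answers each term with a false literal of this term, and flips the variable of the literal if it is existential. As above, both signs of $z_i$ recur if it is existential, and only one if it is universal. Thus $x$ obeys $f(x)$ and is not good.\qed
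\end{proof}

\section{Discussion}

Once the specification is a deterministic parity automaton, a good-enough controller can be constructed at a cost that is exponential only in the number of priorities. The reason is that whenever a controller exists, the hopeful sequences have a monitor on the states of the specification itself. For full LTL, the lower bound of \cite{AK20} of course remains.

We leave two questions open. Our GR(1) algorithm works on the explicit state space, and a symbolic construction of the tower would be needed for it to compete with tools for traditional GR(1) synthesis. Also, we do not know whether the bound $n^2$ on randomized transducers is tight.

\appendix

\section{Minimality of Layered Automata}\label{alt}

An \emph{alternating} parity automaton equips each move with a nonconstant monotone Boolean function of its edges. A set of these edges is a \emph{model} if making them true forces the value true, and a \emph{cut} if making them false forces the value false. Every model meets every cut.

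An \emph{$\exists$-strategy} reads a word letter by letter and picks models, from which an opponent picks the edges of a path. It is \emph{correct for} a language $K$ if all resulting paths on words in $K$ are accepting. A \emph{$\forall$-strategy} picks cuts, and is correct for $K$ if all resulting paths on words outside $K$ are rejecting. The automaton is HD with language $L$ if $q_0$ has strategies of both kinds that are correct for $L$ \cite{BL19}. They can be taken to be finite-state \cite{BL69}.

A \emph{layered automaton} \cite{CLW26} consists of deterministic graphs $T_1,\ldots,T_d$ and letter-preserving morphisms $T_{k+1}\to T_k$, where $T_1$ is complete and has an initial vertex. Its \emph{leaves} are the vertices with no preimage. They are the states of an alternating automaton that moves like our monitor, with existential choices at odd levels and universal ones at even levels. An infinite path of $T_k$ is \emph{final} if none of its suffixes is the image of a path of $T_{k+1}$. \emph{Consistency} means that no word labels final paths in both an even and an odd layer that start above the same vertex of $T_1$.

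When $T_1$ is the automaton of residuals of $L$, let $L_t$ be the residual to which a vertex $t$ is mapped. We call a path from $t$ \emph{hopeful} if its label is in $L_t$.

\begin{theorem}\label{layered}
If an HD alternating parity automaton with $n$ states recognizes $L$, then there is a layered automaton with at most $n$ leaves in which $T_1$ is the automaton of residuals of $L$, and a final path of $T_k$ is hopeful iff $k$ is even.
\end{theorem}

Such an automaton is consistent. It recognizes $L$, since either player can make oldest choices as in Lemma~\ref{monitor}. By \cite{CLW26}, the canonical layered automaton of $L$ is a morphic image of a subautomaton of every consistent one for $L$. So it has at most $n$ leaves too, as conjectured there.

\begin{proof}
We allow automata in which some letters are disabled. Let $T$ be a deterministic graph with a morphism to $T_1$. Consider an automaton $X$, whose states and edges are among those of the given automaton, with a morphism $\lambda$ to $T$. An \emph{$\exists$-graph} for $X$ is a possibly nondeterministic graph with a morphism $\pi$ to $X$, such that for each vertex $e$ and each $a\in\Gamma_X(\pi e)$, the $a$-edges of $e$ are sent onto a model, and all hopeful paths are accepting. A \emph{$\forall$-graph} has cuts instead, and all its hopeless paths are rejecting. We say that $X$ \emph{covers} $T$ if $\lambda$ is onto, $\Gamma_X(q)=\Gamma_T(\lambda q)$ for all $q$, and every state is the image of a vertex in graphs of both kinds.

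We use the following operation twice. Suppose some edges are marked \emph{low} and some \emph{high}. \emph{Trimming} substitutes true for the edges that are not high, and false for those that are high but not low. The edges that are both remain. By monotonicity, what remains of a model of low edges is a model, and what remains of a cut of high edges is a cut. If a move has both, its function stays nonconstant.

\smallskip\noindent\emph{The first layer.} Keep the states $q$ that have correct strategies of both kinds for a common residual $K$ of $L$, and let $\lambda q=K$. This is well defined: playing an $\exists$-strategy for $K$ against a $\forall$-strategy for $K'$ shows that $K\subseteq K'$. An $a$-edge from $q$ is low if its target has a correct $\exists$-strategy for $a^{-1}K$, and high if its target has a correct $\forall$-strategy for $a^{-1}K$. Correct strategies from $q$ pick low models and high cuts, respectively, and an edge that is both leads to a state $q'$ with $\lambda q'=a^{-1}K$. Since $\lambda q_0=L$, trimming gives a cover of $T_1$.

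\smallskip\noindent\emph{The inductive claim.} Let $C$ cover $T$, with priorities at least $k$, where $k$ is even. We construct a deterministic graph $T'$ with a morphism to $T$, and a cover $C'$ of $T'$ with priorities at least $k+1$, such that every hopeless path of $T$ has a suffix that is the image of a path of $T'$. The states of $C'$ will be states of $C$, and the maps to $T'$ and $T$ will commute. As in Section~\ref{construct}, we use the edges of $T$ as letters.

To \emph{discard} edges is to substitute true for them, and to disable the moves that become constantly true. Start with $X=C$, and repeat the following while $X$ has edges.
\begin{enumerate}
\item[(a)] If an edge enters a state that enables no letter, discard it.
\item[(b)] Otherwise, take a bottom strongly connected component $E_Z$, with edges, of an $\exists$-graph for $X$. Let $Z$ be its image, where false is substituted for the other edges of its moves, and let $S$ be the set of states of $Z$. In $X$, disable the moves that leave states of $S$ and discard the edges that enter $S$. If the least priority of $Z$ is odd, record $Z$ as a core. Otherwise, add $Z$ to $X$, after discarding its edges of least priority.
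\end{enumerate}
Discarding edges and disabling moves preserve the existence of $\exists$-graphs at all states, and $E_Z$ is an $\exists$-graph for $Z$. So step (b) is always possible. The process terminates, and the cores have disjoint states.

Fix a DPW for $L$, and form its product with $T$ on the pairs of a state and a vertex that have the same residual. An \emph{odd loop} is now a strongly connected subgraph $N$ of this product whose least priority is odd. Every hopeless path of $T$ has a suffix that labels a path in an odd loop, and a path that uses all edges of an odd loop infinitely often is hopeless. A \emph{witness} for $N$ in $X$ is a nonempty graph $B$ with morphisms $\pi$ to $X$ and $\nu$ to $N$, such that
\begin{itemize}
\item for each vertex $b$ and each $a\in\Gamma_N(\nu b)$, the letter $a$ is enabled at $\pi b$, and the $a$-edges of $b$ are sent onto a cut, and
\item the image in $X$ of every hopeless path of $B$ is rejecting.
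\end{itemize}
Since $N$ is deterministic and strongly connected, $\nu$ is onto the edges of $N$, and $F_B(b)=F_N(\nu b)$.

Every odd loop has, at all times, a witness in $X$ or in a core. Initially, take the product over $T$ of $N$ with $\forall$-graphs for $C$. A cut remains a cut when edges outside it are discarded. So a witness survives step (a), and survives step (b) if it avoids $S$. Otherwise, its vertices over $S$ and edges over $Z$ form a witness in $Z$. Each bottom strongly connected component of this witness is again a witness. A path that uses all edges of such a component infinitely often is hopeless, so its image in $Z$ is rejecting. Hence, if the least priority of $Z$ is even, the component avoids the discarded edges.

At the end, every odd loop $N$ thus has a witness in a core $Z$. Below, $e$ ranges over the vertices of $E_Z$, and $b$ over the vertices of all witnesses in $Z$. We omit the subscripts of $F$. Since models meet cuts, induction on words gives
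\begin{equation}\label{meet}
\pi b=\pi e\quad\Longrightarrow\quad F(b)\subseteq F(e).
\end{equation}
In particular, $\Paths(N)\subseteq\Paths(E_Z)$.

Call a state $q$ of $Z$ \emph{tight} if $F(b)=F(e)$ for some $b$ and $e$ over $q$, and let $\Lambda(q)$ be this set. It is well defined by (\ref{meet}), and its one-letter words are $\Gamma_Z(q)$. An $a$-edge from a tight $q$ to $q'$ is low if $F(e')\subseteq a^{-1}\Lambda(q)$ for some $e'$ over $q'$, and high if $F(b')\supseteq a^{-1}\Lambda(q)$ for some $b'$ over $q'$. If it is both, then (\ref{meet}) makes these inclusions equalities for all such $e'$ and $b'$. So $q'$ is then tight, with $\Lambda(q')=a^{-1}\Lambda(q)$.

Let $C'$ consist of the tight states of all cores, with trimmed moves. If $F(e)=\Lambda(\pi e)$, then the edges that leave $e$ are low, and those that remain lead to vertices with the same property. If $F(b)=\Lambda(\pi b)$, then the edges that leave $b$ are high, and again those that remain lead to vertices with the same property. This gives $\exists$-graphs and $\forall$-graphs at all states of $C'$. So $C'$ covers the deterministic graph $T'$ whose vertices are the pairs $(Z,\Lambda(q))$, with an $a$-edge from $(Z,\Lambda)$ to $(Z,a^{-1}\Lambda)$ for each letter $a\in\Lambda$. Each $\Lambda(q)$ contains a letter, which is an edge of $T$ that leaves $\lambda q$. This defines the morphism to $T$. The priorities in the cores are at least $k+1$.

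Now consider a hopeless path of $T$, with a suffix in an odd loop $N_0$. Choose a core $Z_1$ for which $\Paths(E_{Z_1})$ contains $\Paths(N_0)$ and is maximal. A rich path of $E_{Z_1}$ is rejecting, and hence hopeless, so $\Paths(E_{Z_1})\subseteq\Paths(N)$ for some odd loop $N$. This loop has a witness in a core $Z$, and maximality gives $\Paths(N)=\Paths(E_Z)$. Choose $b$ in the witness with maximal $F_N(\nu b)$. By (\ref{meet}) and Lemma~\ref{max}, the state $\pi b$ is tight, with $\Lambda(\pi b)=F_N(\nu b)$. Every word of $\Paths(N)$ is a factor of a word in this set, so $\Paths(N_0)\subseteq\Paths(T')$. K\"onig's lemma completes the proof of the claim.

\smallskip\noindent\emph{Conclusion.} For odd $k$, apply the claim to the dual automaton, which exchanges models with cuts, adds $1$ to the priorities, and recognizes the complement of $L$. This gives the same statement for hopeful paths. Iterating from $T_1$, we obtain $T_1,\ldots,T_{d+1}$, where $T_{d+1}$ is empty because its cover can have no edges. By construction, a final path of $T_k$ is hopeful iff $k$ is even.

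Finally, associate with each vertex the nonempty set of states that its cover maps to it. These sets are disjoint within a layer, and the set of a vertex is contained in that of its image in the previous layer. Distinct leaves therefore have disjoint sets, and so there are at most $n$ leaves.\qed
\end{proof}

\end{document}
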